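# Blocks of bounded weight modules over $\mathfrak{osp}(m|2n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g=\mathfrak{osp}(m|2n)$. We study the category of finitely generated weight $\mathfrak g$-modules with bounded weight multiplicities. It has enough projectives exactly when $n\ge2$ and $m\ne3,4,6$. In these cases we determine all of its blocks, in every degree of atypicality. Each block is equivalent to the category of representations of a cube quiver with relations in a block of finite-dimensional modules over an orthosymplectic superalgebra. The cube comes from the Weyl algebra, and the finite-dimensional block is found by tensoring with the oscillator module.

## 1. Introduction

Once the simple objects of a category of representations are known, one wants to know how they extend each other. For a Lie superalgebra this is a serious question even for finite-dimensional modules, where the complexity of a block grows with its degree of atypicality. In the orthosymplectic case C. Gruson and V. Serganova reduced all blocks to principal ones and found the characters of the simple and projective modules, [GrS1], [GrS2]. The quivers in atypicality one are due to J. Germoni, [Ge1], [Ge2], and a diagrammatic approach to the general case is due to M. Ehrig and C. Stroppel, [ES].

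The next class to consider is that of bounded weight modules, on which the classification of simple weight modules by S. Fernando and O. Mathieu rests, [F], [M]. For classical superalgebras this classification was begun by I. Dimitrov, O. Mathieu and I. Penkov, [DMP], and completed by M. Gorelik and D. Grantcharov, [GG]. The blocks of bounded $\mathfrak{sp}(2n)$-modules were described by D. Grantcharov and V. Serganova in [GS1]; for cuspidal modules see also [BKLM], [GS2], [MS].

Much less is known about such blocks for superalgebras. Strongly typical blocks reduce to the even part by [Go]. Bounded highest weight modules are studied in [FGG] and [GoS], and the categories in infinite rank are treated in [GPS]. As far as we know, the atypical blocks of bounded $\mathfrak{osp}(m|2n)$-modules have not been described.

In this paper we describe them whenever the even part has no simple ideal of type $A$, that is, for $n\ge2$ and $m\neq3,4,6$. A block of infinite-dimensional modules of atypicality $k\geq 1$ turns out to be the tensor product of a block of weight modules over a Weyl algebra with the principal block of finite-dimensional modules over $\mathfrak{osp}(2k|2k)$ or $\mathfrak{osp}(2k+1|2k)$ (see Theorem 6.1). We also find the restriction of the simple atypical modules to the even part, and the quivers in atypicality one.

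The guiding idea comes from [GS1], where twisted localization is used to show that infinite-dimensional bounded $\mathfrak{sp}(2n)$-modules are translates of modules over the Weyl algebra. In Section 3 we make this reduction functorial, so that it survives the action of the odd part. It leaves us with a category of highest weight modules, which is semisimple for $\mathfrak{sp}(2n)$ but not for $\mathfrak g$. To identify it we exchange the roles of the two factors in a translation functor: we fix the oscillator module and let the finite-dimensional module vary. Particular tensor products of this kind were decomposed in [BL] and [C]. In Section 5 we show that a suitable summand of this functor is an equivalence.

For $m=3,4,6$ our description covers the modules on which $\mathfrak{so}(m)$ acts locally finitely. We do not describe the other modules for these $m$, nor the case $n=1$. In those cases there are not enough projectives (see Remark 6.5).

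## 2. Bounded modules over the even part

We work over $\mathbb C$. Except in Remark 6.5, $m\ge1$ and $n\ge2$. Put $r=\lfloor m/2\rfloor$. The even part of $\mathfrak g$ is $\mathfrak g_0=\mathfrak{so}(m)\oplus\mathfrak{sp}(2n)$. We write the weight $\sum a_i\varepsilon_i+\sum b_j\delta_j$ as $(a|b)$, where $(\varepsilon_i,\varepsilon_i)=-(\delta_j,\delta_j)=1$. The odd roots are the isotropic roots $\pm\varepsilon_i\pm\delta_j$ and, for odd $m$, the roots $\pm\delta_j$.

Positive roots are defined by $\delta_1>\dots>\delta_n>\varepsilon_1>\dots>\varepsilon_r>0$. Then $\rho=\rho_0-\rho_1$ with $\rho_1=\frac m2\sum\delta_j$. Put $x_i=e^{\varepsilon_i}$, $y_j=e^{\delta_j}$ and
$$D_0=\prod_{\alpha>0\text{ even}}(e^{\alpha/2}-e^{-\alpha/2}),\qquad D_1=\prod_{\alpha>0\text{ odd}}(e^{\alpha/2}+e^{-\alpha/2}).$$
Inverses are expanded in the $e^{-\alpha}$ with $\alpha>0$.

A root is odd exactly when the sum of its $\delta$-coordinates is odd. Hence all weight modules over the associative algebra $U(\mathfrak g)$ can be graded by prescribing the parity of each weight. We fix such a rule and ignore the change of parity.

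A weight module is *bounded* if the dimensions of its weight spaces have a common bound. Let $\mathcal B$ be the category of finitely generated bounded $\mathfrak g$-modules. If $m=3,4,6$, we require in addition that $\mathfrak{so}(m)$ act locally finitely. Define $\mathcal B_0$ in the same way for $\mathfrak g_0$. All these modules have finite length over $\mathfrak g_0$, [F]. Restriction $\operatorname{Res}:\mathcal B\to\mathcal B_0$ has the exact left adjoint $\operatorname{Ind}=U(\mathfrak g)\otimes_{U(\mathfrak g_0)}-$, and $\operatorname{Res}\operatorname{Ind}X\cong\Lambda\mathfrak g_1\otimes X$.

Let $V_l$ be the quiver obtained from the $l$-dimensional cube by replacing each edge with two opposite arrows. Its relations are the following: a path that uses some coordinate direction twice is zero, and two other paths with the same source and target are equal. We write $\operatorname{Rep}(V_l,\mathcal C)$ for the category of its representations in an abelian category $\mathcal C$, and $\mathrm{Vec}$ for finite-dimensional vector spaces.

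Let $\mathcal A$ be the Weyl algebra of differential operators on $R=\mathbb C[t_1,\dots,t_p]$. Both are graded by the parity of the degree. We normalize the Weil homomorphism $U(\mathfrak{sp}(2p))\twoheadrightarrow\mathcal A^{ev}$ so that $R^{ev}$ and $R^{odd}$ are highest weight modules. We rely on the following results.

**Theorem 2.1.** *Let $p\ge2$.*

1. ([M, §§9, 12]) *The simple $\mathfrak{sp}(2p)$-module with $\rho$-shifted highest weight $\kappa$ is infinite-dimensional and bounded if and only if $\kappa\in(\frac12+\mathbb Z)^p$ and $\kappa_1>\dots>\kappa_{p-1}>|\kappa_p|$. Its character is given by Weyl's formula, summed over the group generated by the reflections in short roots. Every infinite-dimensional simple bounded module has the central character of such a module. We call these central characters* metaplectic.
2. ([GS1, §5]) *For each metaplectic $\chi$ there is a translation functor $T_\chi$ that is an equivalence from bounded weight $\mathcal A^{ev}$-modules to bounded $\mathfrak{sp}(2p)$-modules with generalized central character $\chi$.*
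3. ([GS1, §2]) *The category of weight $\mathcal A$-modules with finite multiplicities and $\mathfrak{sp}(2p)$-weights in $\nu+\mathbb Z^p$ is equivalent to $\operatorname{Rep}(V_{l(\nu)},\mathrm{Vec})$, where $l(\nu)=\#\{j\mid\nu_j\in\frac12+\mathbb Z\}$.*

Outside types $A$ and $C$, simple bounded modules are finite-dimensional, [F], [M]. So a simple ideal of $\mathfrak g_0$ acts on a simple object of $\mathcal B_0$ either locally finitely or with a metaplectic central character. Tensoring with a finite-dimensional module shifts the parameter of a central character by integral weights, and therefore does not mix the two cases.

Thus $\mathcal B$ and $\mathcal B_0$ split according to the *type* $\mathfrak s$, the sum of the simple ideals that act in the second way. The types are $0$ and $\mathfrak{sp}(2n)$. For $m=5$ there are also $\mathfrak{so}(5)\cong\mathfrak{sp}(4)$ and $\mathfrak g_0$. Type $0$ consists of the finite-dimensional weight modules.

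Fix a type $\mathfrak s$ of rank $p$, and identify its weight lattice with $\mathbb Z^p$ by symplectic coordinates. Let $\mathcal B[\nu]$ and $\mathcal B_0[\nu]$ be the direct summands formed by the modules of type $\mathfrak s$ with $\mathfrak s$-weights in $\nu+\mathbb Z^p$.

From now on $R$ and $\mathcal A$ are graded by a separate parity for each simple factor of $\mathfrak s$. The components are $R^\sigma$ and $\mathcal A^\sigma$, and $ev$ denotes the neutral degree. Let $\mathcal W^\nu$ be the category of weight $\mathcal A^{ev}$-modules with finite multiplicities whose weights are congruent to $\nu$ modulo the root lattice of $\mathfrak s$. Below, $Z$ runs over the simple finite-dimensional modules of the ideal complementary to $\mathfrak s$ in $\mathfrak g_0$, and $\chi$ runs over the metaplectic central characters of $\mathfrak s$.

**Lemma 2.2.** *We have $\mathcal W^\nu\simeq\operatorname{Rep}(V_{l(\nu)},\mathrm{Vec})$. The functors*
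$$F\mapsto Z\otimes T_\chi(\mathcal A^\sigma\otimes_{\mathcal A^{ev}}F)$$
*are equivalences of $\mathcal W^\nu$ onto subcategories whose direct sum, over all $(Z,\chi,\sigma)$, is $\mathcal B_0[\nu]$.*

*Proof.* Since $\mathcal A^\sigma\mathcal A^\tau=\mathcal A^{\sigma+\tau}$, the functor $\mathcal A\otimes_{\mathcal A^{ev}}-$ identifies $\mathcal W^\nu$ with the category of Theorem 2.1(3). For the same reason the bimodules $\mathcal A^\sigma$ are invertible. They carry $\mathcal W^\nu$ onto the categories attached to the different cosets of the root lattice in $\nu+\mathbb Z^p$.

The complementary ideal acts semisimply, so it remains to apply Theorem 2.1(2). If $\mathfrak s$ has two factors, we apply it to one at a time. This is possible because the weight spaces of one factor are bounded modules over the other, and its root vectors are homomorphisms between them. $\square$

Let $\mathcal O$ and $\mathcal O_0$ be the BGG categories of $\mathfrak g$ and $\mathfrak g_0$. Let $\mathcal H\subset\mathcal B\cap\mathcal O$ and $\mathcal H_0\subset\mathcal B_0\cap\mathcal O_0$ consist of the modules of type $\mathfrak s$.

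Let $W$ be the group generated by the reflections in all even roots except the long roots of $\mathfrak s$. Let $\Lambda_0$ be the set of weights $\kappa$ such that $\langle\kappa,\alpha^\vee\rangle$ lies in $\frac12+\mathbb Z$ for the long roots of $\mathfrak s$, and in $\mathbb Z$ for the other even roots. A weight is *regular* if its stabilizer in $W$ is trivial. Put
$$E(\kappa)=\sum_{w\in W}\det(w)\,e^{w\kappa}.$$

**Lemma 2.3.** *The category $\mathcal H_0$ is semisimple, with simple objects $X=Z\otimes T_\chi R^\sigma$. They correspond bijectively to the regular $W$-dominant weights $\kappa\in\Lambda_0$, by the rule $D_0\operatorname{ch}X=E(\kappa)$.*

*Proof.* The list and the characters follow from Theorem 2.1 and Weyl's formula. Different modules on the list lie in different summands in Lemma 2.2, and a simple module has no self-extensions in $\mathcal O_0$. $\square$

Consequently $\mathcal H$ has enough projectives. They are the direct summands of the modules $\operatorname{Ind}X$ with $X\in\mathcal H_0$. We write $P(L)$ for the projective cover in $\mathcal H$ of a simple module $L$.

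## 3. From bounded weight modules to highest weight modules

For an $\mathfrak s$-module $Y$, let $H(Y)$ be the space of linear maps $R^{ev}\to Y$ that are locally finite under the adjoint action of $\mathfrak s$. This is the usual construction of Harish-Chandra bimodules, see [BG]. The space $H(Y)$ is a right $\mathcal A^{ev}$-module. If $Y$ is a module over $\mathfrak g$ or $\mathfrak g_0$, then so is $H(Y)$, by composition. For an $\mathcal A^{ev}$-module $F$ put
$$\Theta(Y,F)=H(Y)\otimes_{\mathcal A^{ev}}F.$$
By construction, $\Theta$ commutes with $\operatorname{Res}$.

**Lemma 3.1.** *There are natural isomorphisms*

(i) $H(R^\sigma)\cong\mathcal A^\sigma$;

(ii) $\Theta(Z\otimes T_\chi R^\sigma,F)\cong Z\otimes T_\chi(\mathcal A^\sigma\otimes_{\mathcal A^{ev}}F)$;

(iii) $\Theta(\operatorname{Ind}X,F)\cong\operatorname{Ind}\Theta(X,F)$ *for $X\in\mathcal H_0$.*

*Proof.* Every element of $\mathcal A$ defines an element of $H(R)$. Conversely, let $\varphi\in H(R)$. The quadratic monomials that generate $R^{ev}$ are commuting root vectors of $\mathfrak s$, so all sufficiently long iterated commutators of $\varphi$ with them vanish. Thus $\varphi$ is a differential operator between $R^{ev}$-modules.

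Each factor of $\mathfrak s$ has rank at least $2$, so $\operatorname{Spec}R\to\operatorname{Spec}R^{ev}$ is étale outside a subset of codimension at least $2$. On the étale locus $\varphi$ has a unique expression $\sum c_\beta\partial^\beta$ with regular coefficients, and these coefficients extend to polynomials. Hence $H(R)=\mathcal A$, which gives (i).

The functor $H$ commutes with tensoring by finite-dimensional modules, and it preserves the decomposition by generalized central characters. Together with (i) this gives (ii). It also shows that the natural map $\operatorname{Ind}H(X)\to H(\operatorname{Ind}X)$ is bijective, because $\operatorname{Ind}X\cong\Lambda\mathfrak g_1\otimes X$ over $\mathfrak g_0$. This gives (iii). $\square$

**Theorem 3.2.** *The category $\mathcal B[\nu]$ has enough projectives and is equivalent to $\operatorname{Rep}(V_{l(\nu)},\mathcal H)$. Its simple objects are the modules $\Theta(L,F)$ with $L\in\mathcal H$ and $F\in\mathcal W^\nu$ simple, and these are pairwise nonisomorphic.*

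*Proof.* By Lemmas 2.2, 2.3 and 3.1(ii), the functor $\Theta:\mathcal H\times\mathcal W^\nu\to\mathcal B[\nu]$ is well defined and exact in each variable. Consider the natural map
$$\operatorname{Hom}(Y,Y')\otimes\operatorname{Hom}(F,F')\to\operatorname{Hom}(\Theta(Y,F),\Theta(Y',F')).\tag{3.1}$$
The same lemmas show that its analogue for $\mathfrak g_0$ is bijective. By Lemma 3.1(iii) and Frobenius reciprocity, (3.1) is bijective for $Y=\operatorname{Ind}X$. Every $Y\in\mathcal H$ has a presentation by induced modules, so (3.1) is always bijective.

If $F$ is projective, then $\Theta(X,F)$ is projective in $\mathcal B_0[\nu]$, and every object of $\mathcal B_0[\nu]$ is a quotient of a finite sum of such modules. Hence the modules $\Theta(\operatorname{Ind}X,F)$ are projective and generate $\mathcal B[\nu]$.

By (3.1), the modules $\Theta(P,F)$, with $P$ and $F$ indecomposable projective, have local endomorphism rings and are pairwise nonisomorphic. So the category of indecomposable projectives of $\mathcal B[\nu]$ is the tensor product of those of $\mathcal H$ and $\mathcal W^\nu$. The equivalence now follows from Morita theory.

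Finally, let $L$ and $F$ be simple. By (3.1), exactly one indecomposable projective maps nontrivially to $\Theta(L,F)$, and the space of such maps is one-dimensional. Every indecomposable projective arises in this way from exactly one pair $(L,F)$. This proves the last assertion. $\square$

## 4. Characters of projective modules

Let $M(\mu)$ be the Verma $\mathfrak g$-module with highest weight $\mu-\rho$, and let $L(\mu)$ be its simple quotient. For $Y\in\mathcal O$ put
$$N(Y)=\frac{D_0}{D_1}\operatorname{ch}Y=\sum_\mu c_\mu(Y)e^\mu,$$
so that $N(M(\mu))=e^\mu$. For $Y\in\mathcal H$ this series is supported on $\Lambda=\Lambda_0-\rho_1$.

Let $\mathbb E$ be the space of finite $W$-skew sums $\sum_{\mu\in\Lambda}c_\mu e^\mu$ with real coefficients. For two series, at least one of them finite, set
$$\Big\langle\sum c_\mu e^\mu,\sum c'_\mu e^\mu\Big\rangle=\frac1{|W|}\sum c_\mu c'_\mu.$$
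The $E(\mu)$ with $\mu\in\Lambda$ regular and $W$-dominant form an orthonormal basis of $\mathbb E$.

We use the standard facts that $\mathcal O$ has enough projectives and injectives, that its projectives have Verma flags, and that BGG reciprocity holds, [Br], [Mu]. The next lemma is modelled on the reciprocity law of [GrS2] for finite-dimensional modules.

**Lemma 4.1.** *Let $P$ be projective in $\mathcal H$.*

(i) *$N(P)\in\mathbb E$.*

(ii) *$\dim\operatorname{Hom}(P,Y)=\langle N(P),N(Y)\rangle$ for all $Y\in\mathcal H$. In particular, $N(P)$ determines $P$.*

(iii) *If $f\in\mathbb E$, then $\langle f,N(P(L))\rangle=0$ for all but finitely many simple $L\in\mathcal H$. If this holds for all $L$, then $f=0$.*

*Proof.* Let $Q$ be the projective cover of $L(\lambda)$ in $\mathcal O$. By BGG reciprocity, for any $Y\in\mathcal O$,
$$\dim\operatorname{Hom}(Q,Y)=\sum_\mu c_\mu(Y)\,[M(\mu):L(\lambda)]=\sum_\mu c_\mu(Q)c_\mu(Y).$$
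We have $\operatorname{Ext}^j_{\mathcal O}(\operatorname{Ind}X,Y)=\operatorname{Ext}^j_{\mathcal O_0}(X,\operatorname{Res}Y)$, and $\mathcal O_0$ has finite global dimension. So $P$ has a finite projective resolution in $\mathcal O$. It follows that $N(P)$ is a finite sum and that
$$\sum_j(-1)^j\dim\operatorname{Ext}^j_{\mathcal O}(P,Y)=|W|\,\langle N(P),N(Y)\rangle\qquad(Y\in\mathcal O).\tag{4.1}$$
The element $D_1N(P)=D_0\operatorname{ch}P$ is skew by Lemma 2.3, and $D_1$ is $W$-invariant. This proves (i).

For $Y\in\mathcal O$, let $\Gamma Y$ be the largest submodule of $Y$ that lies in $\mathcal H$, and let $\Gamma^j:\mathcal O\to\mathcal H$ be the right derived functors. Since $\operatorname{Hom}(P,-)$ is exact on $\mathcal H$,
$$\operatorname{Ext}^j_{\mathcal O}(P,Y)=\operatorname{Hom}(P,\Gamma^jY).\tag{4.2}$$
Taking $P=\operatorname{Ind}X$ with $X\in\mathcal H_0$ simple gives
$$[\operatorname{Res}\Gamma^jY:X]=\dim\operatorname{Ext}^j_{\mathcal O_0}(X,\operatorname{Res}Y).$$
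So $\Gamma^j=0$ for large $j$, and $\gamma(Y)=\sum(-1)^j[\Gamma^jY]$ is an element of the Grothendieck group of $\mathcal H$. By (4.1) and (4.2), the coefficient of $[L]$ in $\gamma(Y)$ is $|W|\langle N(P(L)),N(Y)\rangle$.

Let $Y\in\mathcal H$. By the analogue of (4.1) for $\mathfrak g_0$ and by Lemma 2.3, the multiplicity of $X$ in $\operatorname{Res}\gamma(Y)$ is
$$|W|\,\langle D_0\operatorname{ch}X,D_0\operatorname{ch}Y\rangle=|W|\,[\operatorname{Res}Y:X].$$
Thus $\gamma(Y)$ and $|W|[Y]$ have the same character, and so they are equal. This proves (ii).

Now take $Y=M(\mu)$. We find that $c_\mu(P(L))$ is the coefficient of $[L]$ in $\gamma(M(\mu))$, which vanishes for almost all $L$. This is the first part of (iii).

For the second part, note that $\operatorname{ch}\Lambda\mathfrak g_1=D_1^2$. Hence $N(\operatorname{Ind}X)=D_1E(\kappa)$, where $\kappa$ corresponds to $X$. Since $D_1$ is invariant under $e^\mu\mapsto e^{-\mu}$, we get
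$$\langle D_1f,E(\kappa)\rangle=\langle f,D_1E(\kappa)\rangle=0$$
for all regular $\kappa\in\Lambda_0$. But $D_1f$ is a finite skew sum supported on $\Lambda_0$. Therefore $D_1f=0$, and $f=0$. $\square$

Define *linkage* to be the equivalence relation on $\Lambda$ generated by $\mu\sim w\mu$ for $w\in W$, and by $\mu\sim\mu+\alpha$ for isotropic roots $\alpha$ with $(\mu,\alpha)=0$. A class is *atypical* if its elements are orthogonal to some isotropic roots, and *typical* otherwise.

For a class $\xi$, let $\mathcal H_\xi\subset\mathcal H$ consist of the modules all of whose composition factors are $L(\mu)$ with $\mu\in\xi$. Write $f_\xi$ for the part of a series $f$ supported on $\xi$, and define $\mathbb E_\xi$ accordingly.

**Lemma 4.2.** *We have $\mathcal H=\bigoplus\mathcal H_\xi$, and the projections satisfy $N(\operatorname{pr}_\xi Y)=N(Y)_\xi$. The summand $\mathcal H_\xi$ is nonzero if and only if $\xi$ contains a regular weight. If it is nonzero and $\xi$ is typical, then $\mathcal H_\xi\simeq\mathrm{Vec}$.*

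*Proof.* The Jantzen sum formula [Mu, Chapter 10] for $M(\mu)$ involves the characters of the modules $M(\mu')$ with $\mu'<\mu$ of three kinds:

- $\mu'=\mu-j\alpha$, where $\alpha$ is isotropic and $(\mu,\alpha)=0$;
- $\mu'=s_\alpha\mu$, where $\alpha$ is even, $\alpha/2$ is not a root, and $\langle\mu,\alpha^\vee\rangle\in\mathbb Z$;
- $\mu'=s_{\delta_j}\mu$, where $m$ is odd and $2b_j$ is an odd integer.

For $\mu\in\Lambda$, no reflection in a long root of $\mathfrak s$ occurs. This is clear for $\mathfrak{so}(5)$, and if $\mathfrak{sp}(2n)\subset\mathfrak s$ it follows from $b_j\in\frac{m+1}2+\mathbb Z$. By induction, $L(\mu')$ occurs in $M(\mu)$ only if $\mu'\sim\mu$. With BGG reciprocity this gives the first assertion. The second follows from Lemma 4.1(i) and (iii).

A typical class is a single $W$-orbit, so $\dim\mathbb E_\xi\le1$. The $N(P(L))$ are linearly independent by Lemma 4.1(ii). Hence $\mathcal H_\xi$ has only one simple object, and this object has no self-extensions in $\mathcal O$. $\square$

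In the next statement, primed objects may belong to another value of $m$ and another type.

**Proposition 4.3.** *Let $\Phi:\mathcal H_\xi\to\mathcal H'_{\xi'}$ be an exact linear functor that takes projectives to projectives. Suppose there is a bijective isometry $\iota:\mathbb E_\xi\to\mathbb E'_{\xi'}$ such that $N(\Phi P)=\iota N(P)$ for all projective $P$. Then $\Phi$ is an equivalence.*

*Proof.* Let $P'\in\mathcal H'_{\xi'}$ be projective. For simple $L\in\mathcal H_\xi$ put $d_L=\dim\operatorname{Hom}(P',\Phi L)$. Then
$$d_L\le\dim\operatorname{Hom}(P',\Phi P(L))=\langle\iota^{-1}N(P'),N(P(L))\rangle,$$
so almost all $d_L$ vanish by Lemma 4.1(iii). Put $P''=\bigoplus P(L)^{\oplus d_L}$. By exactness,
$$\dim\operatorname{Hom}(P'',Y)=\dim\operatorname{Hom}(P',\Phi Y)\qquad(Y\in\mathcal H_\xi).\tag{4.3}$$
For projective $Y$ this says that $N(P'')-\iota^{-1}N(P')$ is orthogonal to $N(Y)$. Hence $N(P'')=\iota^{-1}N(P')$ by Lemma 4.1(iii), and $\Phi P''\cong P'$ by Lemma 4.1(ii). Thus every projective lies in the image of $\Phi$.

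If $P'=\Phi P$, then $N(P'')=N(P)$, so $P''\cong P$. Now (4.3) shows that $\Phi$ kills no simple module. Being exact, $\Phi$ is faithful, and by (4.3) it is bijective on $\operatorname{Hom}(P,Y)$. Using projective presentations in both categories, we conclude that $\Phi$ is fully faithful and essentially surjective. $\square$

## 5. From highest weight modules to finite-dimensional modules

From now on we consider only classes that contain a regular weight. Until Proposition 5.4 the type is $0$ or $\mathfrak{sp}(2n)$. We write $\mathcal F$ for the category $\mathcal H$ of type $0$. Put $\mathbb L=\frac m2+\mathbb Z$ in type $0$, and $\mathbb L=\frac{m+1}2+\mathbb Z$ in type $\mathfrak{sp}(2n)$.

**Lemma 5.1.** *Let $\xi$ be an atypical class. There are disjoint sets $I,J\subset\mathbb L_{\ge0}$, with $k:=r-|I|=n-|J|\ge1$, such that the regular weights in $\xi$ are exactly the weights $(a|b)$ with*
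$$\{|a_1|,\dots,|a_r|\}=I\sqcup K,\qquad\{|b_1|,\dots,|b_n|\}=J\sqcup K,$$
*where $K$ is any $k$-element subset of $\mathbb L_{>0}\setminus(I\cup J)$. If $m$ is even and the type is $\mathfrak{sp}(2n)$, one must add the condition that the product of all coordinates has a prescribed sign.*

*Proof.* All $b_j$ lie in $\mathbb L$. The $a_i$ are congruent modulo $\mathbb Z$ and one of them equals some $\pm b_j$, so they also lie in $\mathbb L$.

The formal difference of the multisets $\{|a_i|\}$ and $\{|b_j|\}$ is preserved by linkage. For a regular weight neither multiset has repetitions, and $0$ does not belong to both. This defines $I$, $J$ and $K$.

Adding isotropic roots replaces a pair $(a_i,b_j)=(c,\pm c)$ by $(c',\pm c')$, for any $c'\in\mathbb L$. So every $K$ occurs. Taking $c'=-c$ changes the signs of one $a_i$ and one $b_j$. Together with $W$ this produces all sign changes, unless $m$ is even and the type is $\mathfrak{sp}(2n)$. In that case it produces all even sign changes. Moreover, no coordinate vanishes, and the sign of the product is preserved by linkage. $\square$

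We call $k$ the *atypicality* of $\xi$ and $(I,J)$ its *core*. The only further restrictions on a core are that $0\notin I$ for odd $m$, and $0\notin J$ in type $0$.

For a vector $c$ with nonzero entries in $\frac12\mathbb Z$, put $c^\flat_i=c_i-\frac12\operatorname{sgn}c_i$. The operation $\flat$ commutes with signed permutations. Given two groups of variables $u$ and $v$, call $\sum|d_j|-\sum|c_i|$ the *height* of a monomial $u^cv^d$.

**Lemma 5.2.** *Let $c$ have nonzero entries in $\frac12\mathbb Z$, and let $d_1>\dots>d_q>0$ lie in $\frac12\mathbb Z$. Then*
$$u^c\det\big(v_j^{d_i}-v_j^{-d_i}\big)\,\frac{\prod_i(u_i^{1/2}+u_i^{-1/2})}{\prod_j(v_j^{1/2}-v_j^{-1/2})}=\epsilon\,u^{c^\flat}\det\big(v_j^{d_i^\flat}+v_j^{-d_i^\flat}\big)+\cdots,$$
*where the omitted monomials have smaller height. Here $\epsilon=\frac12$ if $d_q=\frac12$, and $\epsilon=1$ otherwise.*

*Proof.* Of the two exponents $c_i\pm\frac12$, the exponent $c_i^\flat$ has strictly smaller absolute value. In one variable,
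$$\frac{v^d-v^{-d}}{v^{1/2}-v^{-1/2}}=v^{d-1/2}+v^{d-3/2}+\dots+v^{-d+1/2}.$$
The exponents of largest absolute value are the two extreme ones, which reduce to a single term when $d=\frac12$. Now expand the determinant. $\square$

If $d_q>\frac12$, the determinant on the right is the sum of two alternating sums over the Weyl group of type $D_q$. They are those of $d^\flat$ and of $d^\flat$ with its last sign changed. If $d_q=\frac12$, it is twice the alternating sum of $d^\flat$.

Let $S$ be the oscillator module of $\mathfrak g$, see [C]. As a $\mathfrak g_0$-module it is the tensor product of the $2^r$-dimensional spin module and $\mathbb C[t_1,\dots,t_n]$. Thus $S$ lies in $\mathcal H$, has type $\mathfrak{sp}(2n)$, and
$$\operatorname{ch}S=\frac{\prod_i(x_i^{1/2}+x_i^{-1/2})}{\prod_j(y_j^{1/2}-y_j^{-1/2})}.$$

We also use the subalgebras $\mathfrak g'=\mathfrak{osp}(m'|2n)$ with $m'<m$. Symmetrizing a $\mathfrak g_0'$-stable complement to $\mathfrak g_1'$ in $\mathfrak g_1$ and applying the PBW theorem gives an isomorphism of $\mathfrak g'$-modules
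$$\operatorname{Ind}X\cong\operatorname{Ind}'\big(\Lambda(\mathfrak g_1/\mathfrak g_1')\otimes X\big).\tag{5.1}$$

**Theorem 5.3.** *Let $\xi$ be an atypical class of type $\mathfrak{sp}(2n)$ with core $(I,J)$.*

(i) *Suppose that $m$ is even, or that $m$ is odd and $0\in J$. Let $\eta$ be the class of type $0$ with core $(I+\frac12,J+\frac12)$. Then*
$$\mathcal F_\eta\to\mathcal H_\xi,\qquad Y\mapsto\operatorname{pr}_\xi(Y\otimes S),$$
*is an equivalence.*

(ii) *Suppose that $m$ is odd and $0\notin J$. Let $\mathfrak g'=\mathfrak{osp}(m-1|2n)$, and let $\xi'$ be either of its two classes of type $\mathfrak{sp}(2n)$ with core $(I-\frac12,J-\frac12)$. Then restriction to $\mathfrak g'$, followed by $\operatorname{pr}_{\xi'}$, is an equivalence $\mathcal H_\xi\to\mathcal H'_{\xi'}$.*

*Proof.* Both functors are exact. The first preserves projectives because $(\operatorname{Ind}X)\otimes S\cong\operatorname{Ind}(X\otimes S)$, and the second does so by (5.1). By Proposition 4.3 it is enough to check that each acts on the elements $N(P)$ through a bijection of the orthonormal bases. The point is that $\sum|b_j|-\sum|a_i|$ is constant on a linkage class. The projections therefore discard the omitted terms in Lemma 5.2.

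(i) We have $N(\operatorname{pr}_\xi(P\otimes S))=(N(P)\operatorname{ch}S)_\xi$. Let $(a|b)\in\eta$ be regular and dominant. Then all $a_i\ne0$ by Lemma 5.1, and $E(a|b)$ is the product of the alternating sum of $x^a$ with $\det(y_j^{b_i}-y_j^{-b_i})$. Apply Lemma 5.2 with $u=x$ and $v=y$.

If $m$ is even, then $b_n\ge1$, and the part of $E(a|b)\operatorname{ch}S$ of top height is
$$E(a^\flat|b_1^\flat,\dots,b_n^\flat)+E(a^\flat|b_1^\flat,\dots,-b_n^\flat).$$
These alternating sums are taken over the group $W$ of type $\mathfrak{sp}(2n)$. Both weights have core $(I,J)$, and exactly one has the sign prescribed by $\xi$. By Lemma 5.1, sending $(a|b)$ to that weight is a bijection between the regular dominant weights of $\eta$ and of $\xi$.

If $m$ is odd and $0\in J$, then $b_n=\frac12$ and $a_r\ge\frac32$. The part of top height is $E(a^\flat|b^\flat)$. Again $(a|b)\mapsto(a^\flat|b^\flat)$ is a bijection by Lemma 5.1.

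(ii) The algebras $\mathfrak g$ and $\mathfrak g'$ have the same Cartan subalgebra. The positive roots of $\mathfrak g$ that are not roots of $\mathfrak g'$ are the even roots $\varepsilon_i$ and the odd roots $\delta_j$. Hence restriction multiplies $N(P)$ by
$$\frac{\prod_j(y_j^{1/2}+y_j^{-1/2})}{\prod_i(x_i^{1/2}-x_i^{-1/2})}.$$
Let $(a|b)\in\xi$ be regular and dominant. Then $a_r\ge1$ and all $b_j\ne0$, and $E(a|b)$ is the product of $\det(x_j^{a_i}-x_j^{-a_i})$ with the alternating sum of $y^b$. Lemma 5.2 with $u=y$ and $v=x$ gives the top part
$$E(a_1^\flat,\dots,a_r^\flat|b^\flat)+E(a_1^\flat,\dots,-a_r^\flat|b^\flat).$$
Exactly one of the two weights lies in $\xi'$, and we obtain a bijection as before. $\square$

Part (ii) should be compared with the correspondence between the principal finite-dimensional blocks of $\mathfrak{osp}(2k+2|2k)$ and $\mathfrak{osp}(2k+1|2k)$ in [GrS2] and [GH].

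It remains to treat the two extra types for $m=5$.

**Proposition 5.4.** *Let $m=5$, let $\mathfrak{so}(5)\subset\mathfrak s$, and let $\xi$ be atypical. Then $\mathcal H_\xi\simeq\mathcal H'_{\xi'}$ for an atypical class $\xi'$ of $\mathfrak g'=\mathfrak{osp}(3|2n)$ of type $\mathfrak s\cap\mathfrak{sp}(2n)$.*

*Proof.* For $(a_1,a_2|b)\in\Lambda$, one of $a_1,a_2$ lies in $\mathbb Z$ and the other in $\frac12+\mathbb Z$. The group $W$ acts on them only by sign changes. The coordinate that is not congruent to the $b_j$ therefore has a constant absolute value $c>0$ on $\xi$.

We may assume that this coordinate is $a_1$. Indeed, let $\sigma$ be odd on $\mathfrak{so}(5)$ only, and let $\tau$ exchange $x_1$ and $x_2$. By Lemma 3.1, the exact functor $\Theta(-,R^\sigma)$ preserves $\mathcal H$ and its projectives. It exchanges the two bounded simple highest weight $\mathfrak{so}(5)$-modules with a given metaplectic central character. So it acts by $\tau$ on $D_0\operatorname{ch}X$, and hence on $N(P)$. By Proposition 4.3, $\mathcal H_\xi\simeq\mathcal H_{\tau\xi}$.

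Now $\xi=\{(\pm c,\mu')\mid\mu'\in\xi'\}$, where $\xi'$ is a class of the subalgebra $\mathfrak g'$ whose roots do not involve $\varepsilon_1$. The map $(x_1^c-x_1^{-c})f\mapsto f$ is a bijective isometry $\mathbb E_\xi\to\mathbb E'_{\xi'}$.

Let $\Phi Y$ be the sum of the weight spaces of $Y$ whose $\varepsilon_1$-coordinate is $c+n-\frac32$. The highest weight $\mathfrak{so}(5)$-modules in question are locally finite over $\mathfrak{so}(3)$, because their highest weights are dominant integral for the simple root $\varepsilon_2$. Their parts with fixed $\varepsilon_1$-coordinate are thus finite-dimensional. So $\Phi$ is an exact functor to $\mathcal H'$. It preserves projectives, since (5.1) respects the $\varepsilon_1$-coordinate.

Finally,
$$\frac{D_1}{D_0}=\frac{D_1'}{D_0'}\cdot\frac{\prod_j(x_1+x_1^{-1}+y_j+y_j^{-1})}{(x_1^{1/2}-x_1^{-1/2})(x_1+x_1^{-1}-x_2-x_2^{-1})},$$
and the last fraction is $x_1^{n-3/2}$ plus lower powers of $x_1$. Thus $N(P)=(x_1^c-x_1^{-c})f$ implies $N(\Phi P)=f$. In particular $\Phi$ maps $\mathcal H_\xi$ to $\mathcal H'_{\xi'}$, and Proposition 4.3 applies. $\square$

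The classes in Proposition 5.4 have atypicality $1$.

## 6. Explicit description of the blocks

Let $\mathcal P(m'|2k)$ be the principal block of finite-dimensional weight modules over $\mathfrak{osp}(m'|2k)$. By [GrS1, Theorem 2], a category $\mathcal F_\eta$ of atypicality $k\ge1$ with core $(I,J)$ is equivalent to $\mathcal P(2k+1|2k)$ if $m$ is odd. If $m$ is even, it is equivalent to $\mathcal P(2k|2k)$ when $0\notin I$, and to $\mathcal P(2k+2|2k)$ when $0\in I$. This describes the atypical blocks of type $0$. The next theorem describes the other types.

**Theorem 6.1.** *The category $\mathcal B$ has enough projectives. Its blocks of type $\mathfrak s\ne0$ are indexed by the pairs $(\nu,\xi)$, where $\nu\in\mathbb C^p/\mathbb Z^p$ and $\xi$ is a linkage class containing a regular weight. The block $(\nu,\xi)$ is equivalent to*
$$\operatorname{Rep}(V_{l(\nu)},\mathcal P_\xi).$$
*Here $\mathcal P_\xi=\mathrm{Vec}$ if $\xi$ is typical. If $\mathfrak s=\mathfrak{sp}(2n)$ and $\xi$ has atypicality $k\ge1$ and core $(I,J)$, then*
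$$\mathcal P_\xi=\begin{cases}\mathcal P(2k+1|2k)&\text{if $m$ is odd and }0\in J,\\ \mathcal P(2k|2k)&\text{otherwise.}\end{cases}$$
*For the remaining atypical classes, which occur only for $m=5$, one has $\mathcal P_\xi=\mathcal P(3|2)$ if $\mathfrak s=\mathfrak{so}(5)$. If $\mathfrak s=\mathfrak g_0$, then $\mathcal P_\xi=\mathcal P_{\xi'}$, with $\xi'$ as in Proposition 5.4.*

*Proof.* By Theorem 3.2 and Lemma 4.2, $\mathcal B[\nu]$ has enough projectives and is the direct sum of the categories $\operatorname{Rep}(V_{l(\nu)},\mathcal H_\xi)$. The typical case is contained in Lemma 4.2.

In the situation of Theorem 5.3(i), $\mathcal H_\xi$ is equivalent to a finite-dimensional block of $\mathfrak g$ with the same atypicality, whose core does not contain $0$. In the situation of Theorem 5.3(ii), we apply part (ii) and then part (i). This leads to the finite-dimensional block of $\mathfrak{osp}(m-1|2n)$ with core $(I,J)$, where $0\notin I$. In both cases the quoted theorem identifies the block. Proposition 5.4 reduces the remaining classes to $\mathfrak{osp}(3|2n)$.

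Each summand is indecomposable, because the quivers of $V_l$ and of $\mathcal P_\xi$ are connected. $\square$

The equivalences also determine the simple modules as $\mathfrak g_0$-modules. Let $\xi$ be atypical, and let $\mathcal H_\xi\simeq\mathcal F_\eta$ be the equivalence with a finite-dimensional block constructed in Section 5. Let $\iota:\mathbb E_\xi\to\mathbb E_\eta$ be the corresponding composite of the isometries written there.

**Corollary 6.2.** *Let the simple module $L\in\mathcal H_\xi$ correspond to the finite-dimensional module $L'$. Then for $F\in\mathcal W^\nu$,*
$$\operatorname{Res}\Theta(L,F)\cong\bigoplus_X\Theta(X,F)^{\oplus d_X},\qquad d_X=\big\langle\iota\big((D_1D_0\operatorname{ch}X)_\xi\big),N(L')\big\rangle,$$
*where $X$ runs over the simple objects of $\mathcal H_0$.*

*Proof.* The multiplicity of $X$ in $\operatorname{Res}L$ is $\dim\operatorname{Hom}(\operatorname{pr}_\xi\operatorname{Ind}X,L)$. Transport this space to $\mathcal F_\eta$ and apply Lemma 4.1(ii). $\square$

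The characters of the modules $L'$ are known from [GrS1], and those of the simple $\mathfrak g_0$-modules $\Theta(X,F)$ from [M]. So the corollary gives the weight multiplicities of all simple atypical modules in $\mathcal B$.

**Example 6.3.** By [Ge1] and [Ge2], the blocks $\mathcal P(2|2)$ and $\mathcal P(3|2)$ are given by the doubles of the trees $A_\infty^\infty$ and $D_\infty$, respectively. A path of length two is zero unless it is closed, and all closed paths of length two at a given vertex are equal.

Hence the quiver of a block of infinite-dimensional modules of atypicality one is the double of the product of one of these trees with a cube. Its relations are those of the two factors, together with the commutation of arrows from different factors.

For $\mathfrak{osp}(2|4)$, the atypical classes of type $\mathfrak{sp}(4)$ are given by a sign and a core $(\varnothing,\{c\})$ with $c\in\frac12+\mathbb Z_{\ge0}$. The tree is always $A_\infty^\infty$, and the cube is a point, an edge or a square. The two halves of the oscillator module lie in the two classes with $c=\frac12$. Under Theorem 5.3(i), each corresponds to the trivial module.

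**Corollary 6.4.** *If $\xi$ is atypical and $l(\nu)\ge1$, then the block $(\nu,\xi)$ is wild.*

*Proof.* The quiver of $\mathcal P_\xi$ is connected and infinite. Its arrows come in opposite pairs, because $\mathcal P_\xi$ has a duality that fixes the simple objects. So the quiver of the block contains the double of the grid with $2\times3$ vertices.

Orient this grid so that every vertex is a source or a sink. Any representation of the oriented grid, extended by zero, satisfies all the relations. The grid is neither a Dynkin graph nor an extended Dynkin graph, so it is wild. $\square$

For typical $\xi$, by contrast, the block is wild only when $l(\nu)\ge3$, by [GS1, §2].

**Remark 6.5.** If $n=1$ or $m\in\{3,4,6\}$, the category of all finitely generated bounded $\mathfrak g$-modules does not have enough projectives.

Suppose that it did. Restriction to $\mathfrak g_0$ preserves projectives, since its right adjoint is exact, and every $X$ is a quotient of $\operatorname{Res}\operatorname{Ind}X$. So there would be enough projective bounded $\mathfrak g_0$-modules. Taking coinvariants of a complementary ideal, we would get the same for a simple ideal of $\mathfrak g_0$ isomorphic to $\mathfrak{sl}(2)$ or $\mathfrak{sl}(4)$. This fails for $\mathfrak{sl}(2)$ by [GS1, §4]. It fails for $\mathfrak{sl}(4)$ because a generic block is equivalent to the category of finite-dimensional nilpotent $\mathbb C[z]$-modules, [GS2].
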